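\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Endo}{End}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\g}{{\mathfrak g}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{defns}[theorem]{Definitions}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{notn}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\title[Simple Poisson modules by linear algebra]
{Finite-dimensional simple Poisson modules by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Jordan's classification of the
finite-dimensional simple Poisson modules over an affine complex
Poisson algebra. One trace computation shows that the associative
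action on such a module is by scalars, and the classification can then
be read off from the axioms. No use is made of Noetherian rings or of
the behaviour of prime ideals under derivations.
\end{abstract}

\maketitle

\section{Introduction}
A Poisson module, in the sense of Farkas \cite{farkas} and Oh
\cite{oh}, carries two actions of a Poisson algebra $A$, one
associative and one Lie. For finite-dimensional simple modules over an
affine complex Poisson algebra, the two were separated by Jordan
\cite[Theorem 3.4]{jordan}. He showed that such a module amounts to a
maximal ideal $J$ that is also a Poisson ideal, together with a
finite-dimensional simple module over the Lie algebra $J/J^2$. Our
purpose is to give a simpler proof of the whole of this theorem.

The essential point is that the annihilator of the module is a maximal
ideal. In \cite{jordan}, which contains the only earlier proof of the
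theorem known to us, the annihilator is first shown to be a Poisson
ideal, then to be prime among Poisson ideals, then to be prime, and
finally to be maximal. The third step rests on three facts: $A$ is
Noetherian, an ideal of a Noetherian ring contains a product of its
minimal primes, and a derivation of a Noetherian $\Q$-algebra that
preserves an ideal preserves its minimal primes
\cite[Lemma 3.3.3]{dix}. The two directions of the correspondence are
then constructed separately, shown to preserve simplicity, and checked
to be mutually inverse. Prime ideals have the merit of giving
information on infinite-dimensional simple modules as well, a subject
pursued by Launois and Topley \cite{LT} using enveloping algebras and
localization. The classification does not need them.

We replace that chain of results by the remark that every element
$r\{a,b\}$ of $A$ acts as a commutator, and so has trace zero. It
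follows in a few lines that a common eigenspace for the associative
action is a Poisson submodule, so that $A$ acts on a
finite-dimensional simple module by scalars. For a scalar action, the
axioms of a Poisson module reduce to the definition of a
representation of $J/J^2$. This reduction is an equivalence, so it
gives both directions of the correspondence at once. Apart from
elementary linear algebra, the only result that we use is the weak
Nullstellensatz, which serves, as it does in \cite{jordan}, to ensure
that maximal ideals have codimension one.

The trace device is classical in Lie theory. It underlies Jacobson's
lemma \cite{jacobson} on the nilpotence of commutators, and Bourbaki
\cite[Ch.~I, \S5, no.~3]{bourbaki} applies it to abelian ideals of
irreducible linear Lie algebras. The stability of common eigenspaces
is an instance of the invariance lemma, or Dynkin's lemma, from the
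usual proof of Lie's theorem; see \cite{burichenko} for a discussion.
Our contribution is to observe that the easy, abelian case of that
lemma, which we prove in full in the form required, removes the prime
ideal theory from Jordan's argument. The statement of the theorem and
the correspondence itself are his, and Lemma~\ref{axioms} condenses
his verifications.

Section~2 fixes the definitions and Section~3 contains the proof.
Section~4 gives an application outside the affine case and two
examples concerning the hypotheses.

\section{Poisson algebras and modules}

\begin{defns}
We work over $\C$, and associative algebras and their modules are
unital. A \emph{Poisson algebra} is a commutative algebra $A$ with a
Lie bracket $\{-,-\}$ for which each map $\{a,-\}$ is a derivation. In
particular $\{A,1\}=0$. It is \emph{affine} if it is finitely
generated as an associative algebra. An ideal $J$ is \emph{Poisson} if
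$\{A,J\}\subseteq J$. In that case $\{A,J^2\}\subseteq J^2$, by the
Leibniz rule, so the bracket makes $\g(J):=J/J^2$ a Lie algebra. A
\emph{Poisson maximal ideal} is a maximal ideal that is Poisson.
\end{defns}

\begin{defns}
Let $M$ be an $A$-module and let $L_a\in\Endo_\C(M)$ denote
multiplication by $a\in A$. A \emph{Poisson module} structure on $M$
is a linear map $H:A\rightarrow\Endo_\C(M)$, $a\mapsto H_a$, such
that, for all $a,b\in A$,
\begin{align}
H_{\{a,b\}}&=[H_a,H_b],\tag{P1}\label{P1}\\
L_{\{a,b\}}&=[H_a,L_b],\tag{P2}\label{P2}\\
H_{ab}&=L_aH_b+L_bH_a.\tag{P3}\label{P3}
\end{align}
With $\{a,m\}_M:=H_am$, these are the three axioms of
\cite[Definition 2.6]{jordan}. A \emph{Poisson submodule} is a
subspace stable under all $L_a$ and $H_a$, and a \emph{homomorphism}
of Poisson modules is a linear map that intertwines both families of
operators. A Poisson module, or a module over a Lie algebra, is
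\emph{simple} if it is non-zero and has no non-zero proper submodule.
\end{defns}

\begin{notn}
We write $\ann_A(M)=\{a\in A:L_a=0\}$, and $\widehat{M}$ for the
isomorphism class of a module $M$ of either kind. Given a Lie
homomorphism $f:A\rightarrow\g$ and a $\g$-module $N$, with action
$[-,-]_N$, we write ${}^fN$ for the Lie module over $A$ obtained by
letting $a$ act on $N$ as $f(a)$.
\end{notn}

\section{Finite-dimensional simple Poisson modules}

\begin{lemma}\label{scalar}
Let $M$ be a finite-dimensional simple Poisson module over a Poisson
algebra $A$. There is an algebra homomorphism $\chi:A\rightarrow\C$
such that $bm=\chi(b)m$ for all $b\in A$ and $m\in M$.
\end{lemma}

\begin{proof}
The operators $L_b$ commute, so they have a common eigenvector. Thus
there is an algebra homomorphism $\chi:A\rightarrow\C$ for which the
$A$-submodule
\[
V:=\{m\in M: bm=\chi(b)m\text{ for all }b\in A\}
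\]
is non-zero. Let $a,b\in A$ and put $c=\{a,b\}$. For every $r\in A$,
\eqref{P2} gives
\[
L_rL_c=L_r[H_a,L_b]=[L_rH_a,L_b],
\]
so $L_rL_c$ has trace zero. Take $r=q(c)$, where $q$ is a polynomial
with $q(\lambda)=\lambda^{-1}$ for each non-zero eigenvalue $\lambda$
of $L_c$. The trace of $q(L_c)L_c$ is the number of these eigenvalues,
counted with multiplicity, so there are none. Hence $\chi(c)=0$ and,
for $m\in V$,
\[
L_bH_am=H_aL_bm-L_cm=\chi(b)H_am.
\]
As $a$ and $b$ were arbitrary, $V$ is a Poisson submodule. Therefore
$V=M$.
\end{proof}

\begin{lemma}\label{axioms}
Let $A$ be a Poisson algebra, let $\chi:A\rightarrow\C$ be an algebra
homomorphism with kernel $J$, and let $A$ act through $\chi$ on a
non-zero vector space $M$. A linear map $H:A\rightarrow\Endo_\C(M)$ is
a Poisson module structure if and only if $J$ is a Poisson ideal, $H$
vanishes on $\C+J^2$, and $j+J^2\mapsto H_j$ is a representation of
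$\g(J)$.
\end{lemma}

\begin{proof}
Each $L_a$ is the scalar $\chi(a)$, so \eqref{P1}, \eqref{P2} and
\eqref{P3} become
\[
H_{\{a,b\}}=[H_a,H_b],\qquad \chi(\{a,b\})=0,\qquad
H_{ab}=\chi(a)H_b+\chi(b)H_a.
\]
The third, with $a=b=1$, forces $H_1=0$. Conversely, if $H_1=0$ then
all three hold whenever $a$ or $b$ is $1$. They are bilinear and
$A=\C\oplus J$, so only the case $a,b\in J$ remains. There the second
says that $\{J,J\}\subseteq J$, that is, that $J$ is Poisson. The
third says that $H$ vanishes on $J^2$, and the first then says that
the induced map on $\g(J)$ is a representation.
\end{proof}

\begin{theorem}[Jordan]\label{main}
Let $A$ be an affine Poisson algebra.

\textup{(i)} If $M$ is a finite-dimensional simple Poisson $A$-module
then $J:=\ann_A(M)$ is a Poisson maximal ideal, and the rule
$[j+J^2,m]_{M^*}=\{j,m\}_M$ makes the vector space $M$ into a simple
$\g(J)$-module $M^*$.

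\textup{(ii)} If $J$ is a Poisson maximal ideal and $N$ is a
finite-dimensional simple $\g(J)$-module then there are a Lie
homomorphism $f:A\rightarrow\g(J)$ and a simple Poisson $A$-module
$N^\dagger$, with annihilator $J$, whose underlying Lie module is
${}^fN$.

\textup{(iii)} For $M$ as in \textup{(i)} and $N$ as in \textup{(ii)},
$M^{*\dagger}=M$ and $N^{\dagger*}=N$.

\textup{(iv)} The map
$\Gamma:\widehat{M}\mapsto(\ann_A(M),\widehat{M^*})$ is a bijection
from the isomorphism classes of finite-dimensional simple Poisson
$A$-modules to the pairs $(J,\widehat{N})$ with $J$ and $N$ as in
\textup{(ii)}.
\end{theorem}

\begin{proof}
Let $J$ be a Poisson maximal ideal. By the weak Nullstellensatz,
$A=\C\oplus J$. Define a surjection $f:A\rightarrow\g(J)$ by
$f(\lambda+j)=j+J^2$. It is a Lie homomorphism because
$\{\lambda+j,\mu+k\}=\{j,k\}$ for $\lambda,\mu\in\C$ and $j,k\in J$.

On a module with annihilator $J$, the associative action is the scalar
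action through $A/J=\C$. So, by Lemma~\ref{axioms}, the formula
\begin{equation}\label{corr}
H=\rho\circ f
\end{equation}
gives a bijection between the representations $\rho$ of $\g(J)$ on a
given non-zero vector space and the Poisson $A$-module structures on
that space with annihilator $J$. Denote it by $N\mapsto N^\dagger$ and
its inverse by $M\mapsto M^*$. The $L_a$ are fixed scalars and $f$ is
surjective, so corresponding modules have the same submodules and the
same homomorphisms. In particular, simplicity and isomorphism are
preserved in both directions. This proves (ii).

Now let $M$ be any finite-dimensional simple Poisson module. Its
annihilator is the maximal ideal $\ker\chi$ given by
Lemma~\ref{scalar}, and this is Poisson by Lemma~\ref{axioms}. Thus
$M$ occurs in the bijection \eqref{corr} for exactly one $J$, which
depends only on $\widehat{M}$. This proves (i), (iii) and (iv).
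\end{proof}

\begin{rmk}\label{nonaffine}
Finite generation was used only to obtain $A=\C\oplus J$ for a given
maximal ideal $J$. The theorem and its proof therefore hold for every
complex Poisson algebra if ``Poisson maximal ideal'' is replaced by
``Poisson ideal of codimension one''.
\end{rmk}

\section{Examples}

\begin{example}
Let $\g$ be a Lie algebra of any dimension and let $A$ be its
symmetric algebra, with the Poisson bracket extending the Lie bracket.
The ideals of codimension one are the ideals $J_\chi$, $\chi\in\g^*$,
generated by the elements $x-\chi(x)$, $x\in\g$. Since
$\{x-\chi(x),y-\chi(y)\}=[x,y]$, the ideal $J_\chi$ is Poisson exactly
when $\chi([\g,\g])=0$, and then $x\mapsto x-\chi(x)+J_\chi^2$ is an
isomorphism $\g\simeq\g(J_\chi)$. By Remark~\ref{nonaffine}, the
finite-dimensional simple Poisson $A$-modules are classified by the
pairs $(\chi,\widehat{N})$, where $\chi\in(\g/[\g,\g])^*$ and $N$ is a
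finite-dimensional simple $\g$-module. The cases where $\g$ is
finite-dimensional and either perfect or abelian appear in
\cite[Example 3.5]{jordan}.
\end{example}

\begin{example}
The change of wording in Remark~\ref{nonaffine} is necessary. In the
field $\C(t)$, with the zero bracket, $0$ is a Poisson maximal ideal
and $\g(0)=0$ has a one-dimensional simple module. However, no
non-zero $\C(t)$-module is finite-dimensional over $\C$.
\end{example}

\begin{example}
The trace in Lemma~\ref{scalar} uses both finite dimension and
characteristic zero, and neither can be dropped. Let $K$ be an
algebraically closed field and let $A=K[x,y]$, with $\{x,y\}=1$. This
algebra has no Poisson ideal of codimension one. It is a Poisson
module over itself, with $H_x=\partial/\partial y$ and
$H_y=-\partial/\partial x$. In characteristic zero this module is
simple, because repeated differentiation takes any non-zero polynomial
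to a non-zero constant. In characteristic $p>0$, the same reasoning
shows that $A/(x^p,y^p)$ is a simple Poisson module of dimension
$p^2$.
\end{example}

\end{document}
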